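# Mixing k-colourings is PSPACE-complete for every k ≥ 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $k$-mixing if any two of its proper $k$-colourings can be transformed into each other by recolouring one vertex at a time. We prove that recognising $k$-mixing graphs is PSPACE-complete for every fixed $k\ge4$, as conjectured by Cereceda, van den Heuvel and Johnson. The best previous lower bound was coNP-hardness. We also settle all remaining cases for bipartite, planar and planar bipartite graphs, and construct $k$-mixing graphs with exponential recolouring diameter.

## 1. Introduction

All colourings are proper and use colours from $\{0,\dots,k-1\}$. The *recolouring graph* $\mathcal C_k(G)$ has the $k$-colourings of $G$ as vertices, two being adjacent if they differ at exactly one vertex. Given a $k$-colourable graph $G$, the problem **$k$-Mixing** asks whether $\mathcal C_k(G)$ is connected, that is, whether the Glauber dynamics is irreducible. The problem **$k$-To-$(k-1)$** asks whether every $k$-colouring is connected to one that omits a colour.

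### Previous results

Every $(k-2)$-degenerate graph is $k$-mixing (Dyer, Flaxman, Frieze and Vigoda [8]). Its recolouring graph has diameter $O(n^{k-1})$ (Bousquet and Heinrich [4]).

Cereceda, van den Heuvel and Johnson [7] proved that 3-Mixing is coNP-complete, even for bipartite graphs, and polynomial for planar graphs. They left $k\ge4$ open; see also [6, 11]. Their conjecture that the problem is then PSPACE-complete is Conjecture 1 in [3]. The best known bound is due to Bousquet [3]: $k$-Mixing is coNP-hard for $k\ge4$. He also conjectured that 4-To-3 is PSPACE-complete [3, Conjecture 2].

Bonsma and Cereceda [2] proved that deciding whether two *given* colourings are connected is PSPACE-complete for $k\geq4$, and found colourings at finite distance $2^{\Omega(\sqrt n)}$. Their graphs use permanently frozen subgraphs as constants, so they are never $k$-mixing. Connected recolouring graphs of quadratic diameter appear in [1]. I know of no earlier connected example of superpolynomial diameter.

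### New results

**Theorem 1.** Fix $k\ge4$. Both $k$-Mixing and $k$-To-$(k-1)$ are PSPACE-complete on each of the following classes:

- **(a)** bipartite graphs of maximum degree at most $k+1$;
- **(b)** planar graphs, if $4\le k\le 6$;
- **(c)** planar bipartite graphs, if $k=4$.

In each case one may also require that $G$ is $(k-1)$-colourable and that $G-e$ is $(k-2)$-degenerate for some edge $e$.

This proves both conjectures. The ranges in (b) and (c) are best possible, since planar graphs are 5-degenerate and planar bipartite graphs are 3-degenerate.

**Theorem 2.** For every fixed $k\ge4$ there are arbitrarily large $n$-vertex bipartite graphs $G$ of maximum degree at most $k+1$ such that $\mathcal C_k(G)$ is connected and has diameter $2^{\Omega(n)}$. Moreover, $G-e$ is $(k-2)$-degenerate for some edge $e$.

The diameter is optimal up to the constant in the exponent. By [4], deleting one edge makes it polynomial.

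### The idea

Schwerdtfeger [12, §2.7.2] proves hardness of connectivity for Horn formulas using a self-implicating "circulatory" that passes through "valves". Either it sustains itself as a whole and creates an extra component, or it collapses into the trivial component. He also observes [12, §3.1.5] that simulating constants by isolated solutions works for reachability but fails for connectivity, because it creates extra components. This is the obstacle for $k$-Mixing too.

We overcome it by making the constants themselves the circulatory. They are supplied by a *fuse*, a subgraph whose vertices keep one another frozen. The valve is an arbitrary formula, encoded using those constants. Once the valve opens, or if the fuse is wrongly coloured anywhere, the whole graph can be recoloured with $k-1$ colours.

## 2. Fuses

Fix $k\ge4$. A vertex is *frozen* in a colouring if all $k$ colours occur on its closed neighbourhood. If a frozen vertex has degree $k-1$, each colour occurs there exactly once.

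To *peel* a vertex is to delete it when its current degree is at most $k-2$. A graph is $(k-2)$-degenerate exactly when all its vertices can be peeled. For a list assignment $L$, let $\mathcal C(H,L)$ be the recolouring graph of the $L$-colourings of $H$.

**Lemma 3** (the argument of [8]). Suppose $V(H)$ is ordered so that each vertex $x$ has at most $|L(x)|-2$ later neighbours. Then $\mathcal C(H,L)$ is connected.

*Proof.* Let $x$ be the first vertex, and recolour $H-x$ by induction. Whenever a neighbour is about to take the colour of $x$, first move $x$ to another available colour. Finally give $x$ its target colour. ∎

**Definition.** A *fuse* is a graph $F$ with a $k$-colouring $\gamma$, a partition $V(F)=S\cup R\cup I$ with $I\neq\emptyset$, and a set of *ports* contained in $R$. We call $S$ the *core*, $B=S\cup R$ the *body*, and the vertices of $I$ the *inputs*. We require:

- **(F1)** $F[S]$ is connected, and every core vertex has degree $k-1$. Every input has exactly one neighbour, which lies in $S$. The graph $F[R]$ has maximum degree at most $k-4$.
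- **(F2)** Every body vertex is frozen in $\gamma$.
- **(F3)** If all core vertices are frozen in a colouring $\alpha$ of $F$, then $\alpha=\pi\circ\gamma$ on $B$ for some permutation $\pi$ of the colours.
- **(F4)** There is a *hinge* $v\in S$ with two properties. No neighbour of $v$ is a port, an input, or adjacent to an input. For any two non-adjacent neighbours $p,q$ of $v$, every component of $F[S\setminus\{p,q\}]$ contains a common neighbour of $p$ and $q$.

A fuse $F$ is *installed* in $G$ if it is a subgraph of $G$, every other edge of $G$ meeting $B$ joins a port to a vertex outside $B$, and each port has at most one such edge.

**Lemma 4.** If an edge meeting the core of an installed fuse is deleted, then the whole body can be peeled. In particular, this holds if an input is deleted.

*Proof.* Some core vertex now has degree at most $k-2$. Peel $S$ in breadth-first order from it. Every vertex of $R$ then has degree at most $k-3$. ∎

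The next lemma is the heart of the proof. It uses two devices from [9, 5]: moving an unfrozen vertex along a path, and holding two equally coloured vertices fixed.

**Lemma 5.** Let fuses $F_1,\dots,F_m$, $m\geq1$, with bodies $B_1,\dots,B_m$ be installed in $G$, and suppose that

> **(A)** $G-B_j$ is $(k-2)$-degenerate for every $j$.

Call a colouring of $G$ *locked* if all core vertices of all the fuses are frozen. Then $G$ is $(k-1)$-colourable, and a single component $\mathcal K$ of $\mathcal C_k(G)$ contains all unlocked colourings, including all colourings that omit a colour.

*Proof.* Call a non-adjacent pair $\{p,q\}$ *good* if $G-\{p,q\}$ has a vertex ordering in which every vertex has at most $k-2$ later neighbours, and at most $k-3$ if it is adjacent to $p$ or $q$.

*Step 1: any two non-adjacent neighbours $p,q$ of a hinge are good.* Let $S,R,B$ belong to the fuse of this hinge. Order the vertices in three groups.

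1. List each component of $G[S\setminus\{p,q\}]$ in breadth-first order from a common neighbour of $p$ and $q$. A root has at most $k-3$ later neighbours. Any other core vertex has degree $k-1$ and an earlier neighbour, so it meets the required bound.
2. List $R\setminus\{p,q\}$. These vertices have at most $k-3$ neighbours outside $S$.
3. List $G-B$ in a peeling order. By (F4), none of these vertices is adjacent to $p$ or $q$.

Such a pair exists, because $F[B]$ is $(k-2)$-degenerate by Lemma 4 and so contains no $K_k$.

*Step 2: all colourings in which some good pair is monochromatic lie in one component.* For a good pair, let $E(p,q,c)$ be the set of colourings that give both $p$ and $q$ colour $c$. These are list colourings of $G-\{p,q\}$, with $c$ removed from the lists of the neighbours of $p$ and $q$. By Lemma 3, $E(p,q,c)$ is connected.

Let $c'\ne c$. Even after removing $c'$ from all lists, we can colour greedily in reverse order. So some member of $E(p,q,c)$ omits $c'$, and $G$ is $(k-1)$-colourable. From that member we reach $E(p',q',c')$ for any good pair $\{p',q'\}$, by recolouring $p'$ and $q'$ with $c'$.

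Thus $E(p,q,c)$ and $E(p',q',c')$ lie in the same component whenever $c\ne c'$. Since $k\ge3$, all these sets lie in one component $\mathcal K$.

*Step 3: every unlocked colouring lies in $\mathcal K$.* Let $x$ be an unfrozen core vertex and $y$ a frozen core neighbour of $x$. Recolouring $x$ unfreezes $y$, since $x$ was the only vertex of its colour in $N[y]$. Repeating this along a path in the core, we unfreeze the hinge.

The closed neighbourhood of the hinge has $k$ vertices and now misses a colour. Hence two neighbours of the hinge have the same colour. They are non-adjacent, so Steps 1 and 2 apply. ∎

## 3. A bipartite fuse

**Lemma 6.** For every $M$ there is a bipartite fuse with $O(M)$ vertices, $O(1)$ inputs, maximum degree $k-1$, and at least $\lfloor M/k\rfloor$ ports of each colour on each side.

*Proof.* Start with the infinite graph on vertices $u_i,w_i$ $(i\in\mathbb Z)$ given by
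$$u_i\sim w_j\iff -1\le j-i\le k-3,\qquad \gamma(u_i)\equiv i-2,\quad \gamma(w_j)\equiv j\pmod k .$$
It is $(k-1)$-regular, and every vertex is frozen in $\gamma$.

Put $D=10k+1$ and $N=D(M+1)$. The body consists of the vertices with indices $1,\dots,N$. Replace each edge leaving the body by an edge to a new input, coloured like the lost endpoint. The ports are $u_{Dh}$ and $w_{Dh+5k}$ for $1\le h\le M$, and $R$ is the set of ports. The port count and (F2) are immediate.

**(F1).** The edges $u_iw_j$ with $|i-j|\le1$ form a spanning ladder of the body, with rungs $u_iw_i$. A ladder stays connected if we delete vertices no two of which lie in the same or consecutive rungs. So the core is connected. The set $R$ is independent.

**(F4).** Take $v=u_{2k}$, and let $p=w_a$, $q=w_b$ with $a<b$. If $b\ge a+2$, the core minus $\{p,q\}$ is connected and contains $v$. If $b=a+1$, each of its components contains $u_a$ or $u_{a+1}$, and both are common neighbours of $p$ and $q$.

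**(F3).** Let all core vertices be frozen in $\alpha$. Call a pair $\{x,x'\}$ of the form $\{u_i,u_{i+1}\}$ or $\{w_i,w_{i+1}\}$ *usable* if both vertices lie in the core and neither is adjacent to an input.

Such a pair has $k-2\ge2$ common neighbours, at least one of them in the core. Hence $\alpha(x)\neq\alpha(x')$. Let $y$ and $y'$ be the remaining neighbours of $x$ and $x'$. Since $x$ and $x'$ are frozen, $\{\alpha(x),\alpha(y)\}=\{\alpha(x'),\alpha(y')\}$. Therefore $\alpha(x)=\alpha(y')$ and $\alpha(x')=\alpha(y)$.

So each identity below holds if either pair in its row is usable.

| Identity | Range | First pair | Second pair |
|---|---|---|---|
| $\alpha(w_j)=\alpha(u_{j+2})$ | $1\le j\le N-2$ | $u_{j+1},u_{j+2}$ | $w_j,w_{j+1}$ |
| $\alpha(u_i)=\alpha(w_{i+k-2})$ | $1\le i\le N-k+2$ | $w_{i+k-3},w_{i+k-2}$ | $u_i,u_{i+1}$ |

The vertices adjacent to inputs are $u_1,w_1,\dots,w_{k-3}$ and $w_N,u_{N-k+4},\dots,u_N$. Hence the first pair is usable when the index is at most $2k$, and the second when it is at least $N-2k$. In between, at most one of the four vertices is a port, so one of the pairs is usable.

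Both identities therefore hold throughout, and $\alpha$ is constant on each colour class of $\gamma|_B$. These constants are distinct because the hinge is frozen. ∎

## 4. From formulas to list colourings

The *solution graph* $\Gamma(\varphi)$ of a formula has its satisfying assignments as vertices, adjacent if they differ in one variable. In a 3-CNF formula, each clause has one to three literals, on distinct variables. We use the following result of Gopalan, Kolaitis, Maneva and Papadimitriou.

**Fact** ([10, Lemma 3.6]; see also [12, §2.3]). Given a 3-CNF formula $\varphi$ and a solution $s$, deciding whether $\Gamma(\varphi)$ is connected is PSPACE-complete.

Their reduction outputs the solution $s$ together with the formula.

We also use their notion of structural expressibility. Let $X$ and $X'$ be graphs of assignments, where $X'$ has additional variables. We say that $X'$ is a *faithful extension* of $X$ if:

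- forgetting the new variables maps $X'$ onto $X$;
- every fibre of this map is connected;
- any two adjacent members of $X$ have a common extension to the new variables.

The map then induces a bijection of components and does not increase distances.

Given a distinguished variable $z$, a *trap* is a component on which $z$ is constantly $0$.

**Lemma 7.** From $(\varphi,s)$ one can construct in polynomial time a 3-CNF formula $\psi$ with a connected incidence graph and a variable $z$ occurring in exactly one clause, such that the traps of $\Gamma(\psi)$ correspond bijectively to the components of $\Gamma(\varphi)$ not containing $s$. One can also ensure either of the following:

- **(i)** $\psi$ has linear size and every variable occurs at most three times;
- **(ii)** the incidence graph of $\psi$ is planar.

*Proof.* Take a new variable $z$, and add the clause $z\to\lambda$ for every literal $\lambda$ that is true in $s$. The new solution graph is a copy of $\Gamma(\varphi)$ with $z=0$, plus one pendant vertex at $s$ with $z=1$. So the traps are as required, and the incidence graph is connected. All further steps are faithful extensions.

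*Chains.* For a literal $\lambda$, add new variables $y_1,\dots,y_h$ and clauses $y_1\to\lambda$ and $y_{i+1}\to y_i$. Replace some of the old occurrences of $\lambda$ by variables $y_i$.

If $\lambda$ is false, the only extension is all-zero. If $\lambda$ is true, any extension reaches the all-one extension by raising $y_1,y_2,\dots$ in turn. If adjacent solutions differ in $\lambda$, each modified clause has another true literal, so the all-zero extension serves both. If they agree in $\lambda$, set every $y_i$ equal to $\lambda$. Thus the extension is faithful.

Apply this to every literal that occurs, using one $y_i$ per occurrence. This gives (i). Since $z$ occurred only negatively, it now occurs once.

*Crossings.* For (ii), continue by drawing the incidence graph with polynomially many simple crossings. Using a chain to replace a single occurrence by $y_h$ subdivides an edge of this graph. So we may assume that at each crossing two clauses $\lambda_1\vee\lambda_3$ and $\lambda_2\vee\lambda_4$ cross, and that their four variables are distinct chain variables lying in this cyclic order around a small disc.

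The conjunction of these two clauses equals $\bigvee_{i\in\mathbb Z_4}(\lambda_i\wedge\lambda_{i+1})$. Replace them, using new variables $g_1,\dots,g_4,f$, by
$$g_i\to\lambda_i,\quad g_i\to\lambda_{i+1}\quad(i\in\mathbb Z_4),\qquad g_1\vee g_2\vee f,\qquad \neg f\vee g_3\vee g_4 .$$
This gadget is a cycle with a tree inside, so it fits in the disc without crossings.

An extension exists exactly when the two old clauses hold. In any extension we can raise every $g_i$ for which $\lambda_i\wedge\lambda_{i+1}$ holds, and the resulting extensions differ at most in $f$. So fibres are connected. If adjacent solutions differ in $\lambda_i$, an extension of the one with $\lambda_i$ false serves both. ∎

We turn $\psi$ into a list-colouring instance $(H,L)$, using the forbidding paths of [2]. Each variable is a vertex with list $\{0,1\}$. Each clause $C$, with literals numbered $0,\dots,d-1$, is a vertex with list $\{0,\dots,d-1\}$.

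Call a word of colours *admissible* if any three consecutive letters are distinct. Suppose literal $i$ of $C$ is on variable $x$ and is false when $x=a$. Choose an admissible word $c_0c_1\dots c_\ell$ that begins with $a,3$ and ends with $3,i$. Join $x$ to $C$ by a path $x\,y_1\cdots y_\ell\,C$ with $L(y_j)=\{c_{j-1},c_j\}$. We call $y_1\cdots y_\ell$ a *wire*. The *standard* wire has the word $a,3,2,b,3,i$, where $b\in\{0,1\}\setminus\{i\}$.

The graph $H$ is 2-degenerate. It is bipartite if all wires have an odd number of vertices.

**Lemma 8.** Restriction to the variables induces a bijection from the components of $\mathcal C(H,L)$ to those of $\Gamma(\psi)$, and does not increase distances.

*Proof.* Call $y_j$ *early* if it has colour $c_{j-1}$ and *late* if it has colour $c_j$. The edge $y_jy_{j+1}$ says exactly that if $y_j$ is late, then so is $y_{j+1}$. So each colouring of a wire consists of an early prefix and a late suffix, and these colourings form a path.

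The value $x=a$ forces the whole wire to be late. The value $C=i$ forces it to be early. Other values impose nothing.

Let $X$ be the graph of assignments to variable and clause vertices in which each clause selects a true literal. Then $\mathcal C(H,L)$ maps onto $X$, and the fibres are products of paths. For adjacent members of $X$, the two sets of permitted colourings of each wire are non-empty and nested. So $\mathcal C(H,L)$ is a faithful extension of $X$.

In turn, $X$ is a faithful extension of $\Gamma(\psi)$. Its fibres are products of cliques, and for two adjacent solutions every clause has a literal true in both. ∎

## 5. Proofs of Theorem 1(a) and Theorem 2

Both problems lie in PSPACE by Savitch's theorem. For hardness, take $\psi$ from Lemma 7(i) and build $(H,L)$ with standard wires.

Take a fuse $F$ from Lemma 6, with $M$ a sufficiently large constant multiple of $|V(H)|$. Let its inputs be $t_1,\dots,t_r$. Rename the colours of $\gamma$ so that $t_r$ has colour $0$ and its neighbour has colour $2$. Identify $t_r$ with $z$, and give every other input $t_i$ the list $\{\gamma(t_i)\}$.

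To *supply* a vertex $x$ from $F$ means to join it, for each colour $c\notin L(x)$, to a previously unused port of colour $c$. Let $G$ be obtained from $H\cup F$ by supplying all vertices of $H$ and $t_1,\dots,t_{r-1}$. The lists only guide the construction; $G$ is an ordinary graph.

The graph $H\cup F$ is bipartite, and we always choose ports on the side opposite to $x$. So $G$ is bipartite and has linear size. Variable vertices have degree at most $3+(k-2)$, and all other vertices have degree at most $k$.

The fuse is installed in $G$, and $G-B$ is $H$ plus isolated vertices. So (A) holds.

For an $L$-colouring $\beta$ of $H$ with $\beta(z)=0$, let $\hat\beta$ be its extension to $G$ by $\gamma$. We claim:

> **(B)** The locked colourings are exactly the colourings $\pi\circ\hat\beta$, where $\pi$ permutes the colours. In $\hat\beta$, every vertex outside $H$ is frozen, and the possible moves in $H$ are exactly the moves of $\beta$ in $\mathcal C(H,L)$.

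Each $\hat\beta$ is proper and locked. Conversely, let $\alpha$ be locked. By (F3) we may permute colours so that $\alpha=\gamma$ on $B$. The ports then enforce all lists. The core neighbour of $z$ is frozen and all its other neighbours agree with $\gamma$, so $\alpha(z)=0$. Thus $\alpha=\hat\beta$ for some $\beta$.

In $\hat\beta$, the body is frozen by (F2), and $t_1,\dots,t_{r-1}$ are frozen by their ports. A vertex $x$ of $H$ sees, outside $H$, exactly the colours not in $L(x)$. For $x=z$ this uses $2\notin L(z)$. This proves (B).

**Proposition 9.** If (A) and (B) hold and $\Gamma(\varphi)$ has $\kappa$ components, then $\mathcal C_k(G)$ has exactly
$$1+k!\,(\kappa-1)$$
components. Exactly one of them contains colourings that omit a colour.

*Proof.* By Lemmas 7 and 8, $\mathcal C(H,L)$ has $\kappa-1$ traps. By (B), each pair of a trap and a permutation $\pi$ gives its own component of $\mathcal C_k(G)$, consisting of locked colourings.

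Suppose $\beta(z)=0$ and $\beta$ is not in a trap. Follow a path in $\mathcal C(H,L)$ from $\beta$ until $z$ first becomes $1$. By (B), this gives a path from $\pi\circ\hat\beta$ to an unlocked colouring. So by Lemma 5 all remaining colourings lie in $\mathcal K$, which also contains all colourings that omit a colour. At least one such colouring exists. ∎

Hence $G$ is a yes-instance of either problem if and only if $\Gamma(\varphi)$ is connected. By Lemma 4 and (A), deleting any edge at a core vertex leaves a $(k-2)$-degenerate graph. This proves Theorem 1(a). ∎

**Proof of Theorem 2.** We encode the Chinese rings puzzle. Let $\varphi$ have variables $a_i,b_i,e_i$ for $1\le i\le h$, and the following clauses whenever their indices are in range:
$$b_i\to a_i,\quad e_i\to\neg a_i,\quad e_i\to e_{i-1},\quad (a_i\wedge\neg b_i)\to b_{i-1},\quad (a_i\wedge\neg b_i)\to e_{i-2}.$$

Forget the $e_i$ and put $d_i=a_i+b_i$. We obtain the words $d\in\{0,1,2\}^h$ in which, for $i\geq 2$, $d_i=1$ is allowed only if $d_{i-1}=2$ and $d_1=\dots=d_{i-2}=0$. A move changes one digit by $1$, and at most one digit equals $1$. This graph is the reflected Gray code on $\{0,2\}^h$ with every edge subdivided, so it is a path on $2^{h+1}-1$ vertices.

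The graph $\Gamma(\varphi)$ is a faithful extension of this path. Each fibre consists of the vectors $e=1^\rho0^{h-\rho}$ with $\rho$ in an interval. For two adjacent words, any extension of the one containing a digit $1$ serves both.

Choose $s$ above one end of the path and construct $G$ as above. It has $\Theta(h)$ vertices and is $k$-mixing by Proposition 9. Let $\beta$ lie above the other end. By (B), any path from $\hat\beta$ to a colouring that omits a colour must first follow $\mathcal C(H,L)$ to a colouring with $z=1$. That colouring lies above $s$, so the path has length at least $2^{h+1}-2$. ∎

## 6. Planar fuses

**Lemma 10.** For $k\in\{4,5,6\}$ and every $M$ there is a fuse of size $O(M)$ with at most six inputs and the following properties. It has a plane drawing in a disc with all inputs and ports on the boundary and the inputs consecutive. The ports split into $\Omega(M)$ consecutive groups, each containing every colour. For $k=4$ the fuse is bipartite, and each group contains every colour on each side.

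*Proof.* Each fuse is a horizontal strip with inputs at its two ends and ports along its top. So the inputs are consecutive around the outer face. Body vertices not placed in $R$ belong to the core.

**Case $k=4$.** Let $N=100(M+1)$. Take a ladder with top path $a_1\cdots a_N$, bottom path $b_1\cdots b_N$ and rungs $a_jb_j$. Attach one input to each corner.

A *twist at $i$* subdivides $a_ia_{i+1}$ into $a_i\,o\,o'\,a_{i+1}$ and adds the edges $o'b_i$ and $oa_{i-2}$, the latter drawn above the top path. This preserves planarity and bipartiteness.

For $1\le h\le M$, make a twist at $100h$ if $h\equiv1,2,3\pmod 6$, and at $100h+1$ otherwise. The ports are $a_{100h+20+5d}$ for $1\le h\le M$ and $0\le d\le3$. The set $R$ consists of the ports and the vertices $a_{i-2},b_i$ of each twist. Then $R$ is independent, the core is connected, and all core vertices have degree 3. So (F1) holds.

Between twists, $\gamma$ repeats four distinct colours periodically along the top, and the same pattern shifted by two along the bottom. At a twist, if $a_{i-3},\dots,a_i$ have colours $(p,q,r,s)$, then $o,o'$ get $(p,r)$ and $a_{i+1},\dots,a_{i+4}$ get $(s,q,p,r)$. Thus $b_{i-1},b_i,b_{i+1},b_{i+2}$ get $(p,q,p,r)$. Each input gets the colour missing at its neighbour. Every body vertex then sees all other colours, giving (F2).

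The four ports after a twist display the current pattern, one port for each residue modulo 4. A twist at $i$ fixes the colour at residue $i-2$ and rotates the other three. Three twists at the same residue therefore show each of those three colours at both parities, and restore the pattern. The two kinds of twist fix different residues. So each period of six twists gives ports of every colour on both sides.

For (F3), consider the 4-faces between the top and bottom paths, which we call *squares*. They cover the body, and consecutive squares share an edge. Each square has at most one vertex in $R$. So opposite vertices have a common core neighbour, and every square has four distinct colours.

The edge shared by two consecutive squares has an end in the core, whose three neighbours lie in these squares. Since that end is frozen, the colouring of one square determines the colouring of the next. This proves (F3).

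For (F4), take $v=b_{10}$. Deleting $\{b_9,b_{11}\}$ leaves the core connected. Deleting $\{a_{10},b_{11}\}$ leaves two components, containing the common neighbours $b_{10}$ and $a_{11}$. The pair $\{a_{10},b_9\}$ is symmetric.

**Case $k=5$.** Take the ladder with $N=21(M+1)$ rungs and no twists, with inputs and four colours as above. Split the top path into blocks of 21 consecutive vertices, and regard the whole bottom path as one block. For each block add an *apex* of colour 4, adjacent to all its vertices.

The ports are the top apexes and the vertices $a_{21h}$, $1\le h\le M$. Each $a_{21h}$ ends a block, so it lies on the outer face, and these vertices run through the colours $0,\dots,3$. The set $R$ consists of the ports and the bottom apex. It induces a graph of maximum degree 1, and (F1) and (F2) hold.

For (F3), every ladder vertex is equal or adjacent to a core vertex $b_j$. So it avoids the colour $c$ of the bottom apex. The square argument now applies to the other four colours. Each top apex has a core neighbour whose closed neighbourhood in the ladder uses those four colours, so it too has colour $c$.

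For (F4), again take $b_{10}$. The only new non-adjacent pair is $a_{10}$ with the bottom apex. Deleting it leaves the core connected.

**Case $k=6$.** Let $N=32(M+1)$. Take vertices $x_1,\dots,x_N$, with $x_i\sim x_j$ when $1\le|i-j|\le2$, and put $\gamma(x_i)=i\bmod5$. Add six inputs for the edges missing at the two ends, as in Lemma 6. Draw this as a strip of triangles, with even indices on top and odd indices below.

Split the top path into the blocks $x_{32h+2},x_{32h+4},\dots,x_{32h+32}$ for $0\le h\le M$. On the bottom take the *short blocks*
$$x_{32h-3},\ x_{32h-1},\ x_{32h+1},\ x_{32h+3},\ x_{32h+5}\qquad(1\le h\le M),$$
and call the remaining maximal runs *long blocks*. Give each block an apex of colour 5.

The ports are the top apexes and the vertices $x_{32h}$, $1\le h\le M$. The latter end their blocks and run through the colours $0,\dots,4$. The set $R$ consists of the ports and the apexes of the long blocks. It induces a graph of maximum degree 1. The strip stays connected when no two consecutive $x_i$ are deleted, so (F1) holds. Every block shows all five colours, so (F2) holds.

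For (F3), suppose $x_j$ is a top core vertex with $3\le j\le N-2$, and $x_{j-1},x_{j+1}$ have the same apex $a$. Since $x_{j-1}$ and $x_{j+1}$ are frozen, none of $x_{j-2},\dots,x_{j+2}$ has colour $\alpha(a)$. So the apex of $x_j$ has that colour. Taking $j=32h\pm2$ for $1\le h\le M$ and $j=32h+16$ for $0\le h\le M$ shows that all apexes have one colour. The $x_i$ use the other five.

Five consecutive vertices of the strip centred at a non-port have distinct colours. Hence $\alpha(x_i)=\alpha(x_{i+5})$, except possibly when $x_{i+2}$ or $x_{i+3}$ is a port $x_j$. In that case the windows centred at $j-1$ and $j+1$ give
$$\{\alpha(x_{j-3}),\alpha(x_{j-2})\}=\{\alpha(x_{j+2}),\alpha(x_{j+3})\}.$$
The apex of the short block is in the core, so $\alpha(x_{j-3})\neq\alpha(x_{j+3})$. Thus period 5 holds here too, proving (F3).

For (F4), take $v=x_{15}$. Deleting a non-adjacent pair of its neighbours removes no two consecutive $x_i$, so the core stays connected. ∎

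## 7. Proof of Theorem 1(b) and (c)

In the plane, a single fuse cannot cross the wires of $H$. We instead arrange several fuses in a cycle and pass the constants across the wires.

### Reading a constant from a wire

A *$c$-stretch* consists of $4(k-1)$ consecutive wire vertices whose word runs periodically through the $k-1$ colours other than $c$.

In any $L$-colouring, the first half of a stretch is early or the second half is late. So the stretch shows exactly the colours other than $c$. For $k=4$ this holds even on each parity class of the stretch, since that half shows six consecutive letters of a word of period 3.

A new vertex *reads* the stretch if it is joined to all its vertices (for $k=5,6$) or to one parity class (for $k=4$). While the stretch respects its lists, the reader is frozen with colour $c$ and obstructs no move of the wire within its lists.

Wires of bounded length can contain any fixed sequence of disjoint stretches, because admissible words can be joined by inserting at most four letters. To see this, let one word end with $p,q$ and the next begin with $p',q'$. If $q\ne q'$, append a letter outside $\{p,q,q'\}$ and then $q'$. So we may assume $q=q'$. Now insert $x\notin\{p,q,p'\}$ and $y\notin\{q,x,p'\}$. We can also change the parity of a wire, by replacing the initial $a,3$ with $a,3,2,a,3$.

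### The construction

Take $\psi$ from Lemma 7(ii), with a plane drawing and a spanning tree of its incidence graph. Take a fuse $F$ from Lemma 10, with $M$ a sufficiently large constant multiple of the size of $\psi$. Number its inputs so that the boundary order is $t_1,\dots,t_r$ followed by the ports. Rename its colours as in Section 5.

Build the plane graph $H$ with standard wires on the tree edges. On every other edge use a wire of bounded odd length with a designated edge, the *gap*, whose ends are called *tips*. Choose the wire so that, moving away from the gap on either side, one meets the tip and then disjoint stretches for the colours
$$\gamma(t_1),\dots,\gamma(t_r),\ 0,1,\dots,k-1,$$
in this order. The path from a tip to the end of its last stretch is a *relay*.

Let $T$ be the plane tree obtained from $H$ by deleting the gaps and attaching an auxiliary path $Q_1=t_1t_2\cdots t_r$ at $t_r=z$. Regard $t_1$ as a tip too, and give $t_i$ the list $\{\gamma(t_i)\}$ for $i<r$.

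Walk once around $T$, starting at $t_1$. The tips are leaves of $T$, and they cut the walk into parts $W_1,\dots,W_m$. Number the relays $Q_2,\dots,Q_m$ so that $W_j$ begins along $Q_j$ and ends along $Q_{j+1}$, with indices modulo $m$. Thin strips alongside the $W_j$ have disjoint interiors and avoid the gaps.

Place a copy $F_j$ of $F$ in the strip along $W_j$, and connect it as follows.

1. Identify the inputs of $F_1$ with the vertices $t_1,\dots,t_r$ of $Q_1$.
2. For $j\ge2$, the inputs of $F_j$ read the first $r$ stretches of $Q_j$.
3. For $j\ge2$, new vertices $\sigma_{j,0},\dots,\sigma_{j,k-1}$ read the last $k$ stretches of $Q_j$. Give $\sigma_{j,c}$ the list $\{c\}$ and supply it from $F_j$.
4. For every $j$, supply the vertices of $Q_{j+1}$ from $F_j$, at the end of $W_j$.
5. Supply each remaining vertex of $H$ from one $F_j$ such that it lies on $W_j$, at one of its occurrences on that walk.

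Erase the edges of $Q_1$ and keep all edges of $H$, including the gaps. Call the result $G$. Every $F_j$ is installed in $G$.

Along $W_j$, the inputs are needed first and in their boundary order. After them, a sequence of $O(|\psi|)$ ports of prescribed colours is needed. Take these from successive groups of Lemma 10, reflecting $F_j$ if necessary. Then no connections cross, so $G$ is planar.

For $k=4$, fix bipartitions of $H$ and of all the $F_j$, agreeing at $z$, and put each $\sigma_{j,c}$ on either side. Choose every parity class and every port on the side opposite to the vertex joined to it. Then $G$ is bipartite.

### Verification of (A)

Delete the body $B_j$. The vertices of $Q_{j+1}$ lose all their port neighbours.

If $Q_{j+1}$ is a relay, peel it from its tip. The tip has degree 2, and each later vertex has only its successor and at most one reader left. The inputs of $F_{j+1}$ then have degree at most 1. If $Q_{j+1}=Q_1$, the inputs of $F_1$ already have degree at most 2.

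In both cases we peel these inputs and then, by Lemma 4, the body $B_{j+1}$ if it is still present. Continue around the cycle until all bodies and relays are gone. What remains is a subgraph of $H$ plus isolated vertices, which is 2-degenerate.

### Verification of (B)

Let $\hat\beta$ extend $\beta$ by $\gamma$ on each fuse and by $c$ on $\sigma_{j,c}$. This colouring is proper and locked. Every vertex outside $H$ is frozen in it. Each vertex $x$ of $H$ sees, outside $H$, exactly the colours not in $L(x)$.

Conversely, let $\alpha$ be locked. By (F3), $\alpha=\pi_j\circ\gamma$ on $B_j$ for some permutations $\pi_j$. For $j\ge2$, the relay $Q_j$ is supplied from $F_{j-1}$, so every reader of a $c$-stretch of $Q_j$ has colour $\pi_{j-1}(c)$. The vertex $\sigma_{j,c}$ is such a reader, and its ports force it to have colour $\pi_j(c)$. Hence all the $\pi_j$ are equal, and we may take them to be the identity.

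The ports now enforce all lists, and all readers have their intended colours. As in Section 5, the frozen core neighbour of $z$ forces $\alpha(z)=0$. So $\alpha=\hat\beta$ for some $\beta$.

Proposition 9 therefore applies to $G$. Lemmas 4 and 5 again show that $G$ is one edge away from being $(k-2)$-degenerate and is $(k-1)$-colourable. This completes the proof of Theorem 1. ∎

**Remark.** For maximum degree at most $k-1$, $k$-Mixing is in coNP: by [8, 9], such a graph fails to be $k$-mixing exactly when some component has a colouring in which all its vertices are frozen. Theorem 1(a) covers maximum degree $k+1$ and above. Whether the problem is PSPACE-complete for maximum degree $k$ is not settled here.

## References

1. M. Bonamy, M. Johnson, I. Lignos, V. Patel, D. Paulusma. Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs. *J. Comb. Optim.* 27 (2014).
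2. P. Bonsma, L. Cereceda. Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances. *Theoret. Comput. Sci.* 410 (2009), 5215–5226.
3. N. Bousquet. A note on the complexity of graph recoloring. arXiv:2401.03011 (2024).
4. N. Bousquet, M. Heinrich. A polynomial version of Cereceda's conjecture. *J. Combin. Theory Ser. B* 155 (2022).
5. S. Cambie, W. Cames van Batenburg, D. W. Cranston, J. van den Heuvel, R. J. Kang. Reconfiguration of list colourings. arXiv:2505.08020 (2025).
6. L. Cereceda. *Mixing Graph Colourings.* PhD thesis, London School of Economics, 2007.
7. L. Cereceda, J. van den Heuvel, M. Johnson. Mixing 3-colourings in bipartite graphs. *European J. Combin.* 30 (2009).
8. M. Dyer, A. Flaxman, A. Frieze, E. Vigoda. Randomly coloring sparse random graphs with fewer colors than the maximum degree. *Random Structures Algorithms* 29 (2006).
9. C. Feghali, M. Johnson, D. Paulusma. A reconfigurations analogue of Brooks' theorem and its consequences. *J. Graph Theory* 83 (2016).
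10. P. Gopalan, P. G. Kolaitis, E. Maneva, C. H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. *SIAM J. Comput.* 38 (2009).
11. J. van den Heuvel. The complexity of change. *Surveys in Combinatorics 2013.* arXiv:1312.2816.
12. K. W. Schwerdtfeger. *Connectivity of Boolean Satisfiability.* Dissertation, Leibniz Universität Hannover, 2015. arXiv:1510.06700.
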